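\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\of}{\overline{f}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sg}{\mathrm{sg}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

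\title[Polymers and turbulence: sharp rate and time horizon]{Polymers in small-scale turbulence: sharp rate and time horizon of the stochastic scaling limit, and the stationary power law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stochastic Fokker--Planck equation for dilute Hookean polymers in a white-in-time planar flow with frequencies $N\le|k|\le 2N$. Flandoli and Tahraoui proved that, on a fixed time interval, its solutions converge weakly to a deterministic limit. We find the size of the error as a function of both $N$ and the length $T$ of the interval. For every large-scale flow, all values of the parameters and bounded polymer concentration, the best deterministic approximation has an error of exact order $\min\{1,\sqrt{\log(1+T)}/N\}$. With uniform concentration and no large-scale flow, the limit equation attains this order, so it is valid on $[0,T_N]$ if and only if $\log T_N=o(N^2)$. Below the coil--stretch transition, the stationary solution of the stochastic equation converges to the power law, tail included. We also prove pathwise uniqueness and characterize the initial measures for which the scaling limit holds.
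\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A polymer carried by a turbulent fluid is pulled apart by velocity gradients and pulled back by its own elasticity. If elasticity prevails (the \emph{coil} state), its length reaches a statistical equilibrium with a power-law tail. Otherwise (the \emph{stretched} state) its length keeps growing, see \cite{BFL,CMV,Chertkov}. These predictions concern long times, and they are obtained by averaging over the realizations of the flow. We ask how accurately, and for how long, a single realization follows the averaged picture.

We work with the planar Hookean model
\begin{equation}\label{eq:model}
dX_t=u(t,X_t)\,dt,\qquad dR_t=\nabla u(t,X_t)R_t\,dt-\frac1\beta R_t\,dt+\sqrt2\,\sigma\,d\mathcal W_t .
\end{equation}
Here $X_t\in\T^2$ is the centre of mass, $R_t\in\R^2$ the elongation, $\beta>0$ the relaxation time and $\sigma>0$ the strength of the thermal noise $\mathcal W$. Following Flandoli and Tahraoui \cite{FT}, the velocity is $u^N=u_L+\sum_k\sigma_k\circ\partial_tW^k$. The field $u_L$ is deterministic, and the $\sigma_k$ are Fourier modes of amplitude $a|k|^{-2}$ with $N\le|k|\le2N$. In a given realization of the flow the polymer density solves
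\begin{equation}\label{eq:FP}
\partial_tf^N+\Div_x(u^Nf^N)+\Div_r\big((\nabla u^Nr-\beta^{-1}r)f^N\big)=\sigma^2\Delta_rf^N,\qquad f^N|_{t=0}=f_0 .
\end{equation}
The main theorem of \cite{FT} (Theorem 9 there) fixes an interval $[0,T]$ and a datum in a weighted $L^2$ space. It states that, along a subsequence and on a new probability space, $f^N$ converges weakly to the solution of
\begin{equation}\label{eq:limit}
\partial_t\of+\Div_x(u_L\of)+\Div_r\big((\nabla u_Lr-\beta^{-1}r)\of\big)=\sigma^2\Delta_r\of+\tfrac12\Div_r(A(r)\nabla_r\of),
\end{equation}
where $A(r)=k_T(3|r|^2I-2r\otimes r)$ and $k_T=\frac{\pi\log2}{8}a^2$. The power law is a stationary solution of \eqref{eq:limit}. A limit theorem on a fixed interval does not transfer it to \eqref{eq:FP}.

\subsection{Sketch of the main results}
Let $\|\cdot\|_*$ be the negative Sobolev norm \eqref{eq:norm}, which metrizes weak convergence of probability measures, and set
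\[
\delta_N(T)=\min\Big\{1,\frac{\sqrt{\log(1+T)}}{N}\Big\}.
\]
Let $f_0$ be a probability measure whose $x$-marginal, the \emph{concentration}, is bounded. For every $u_L$ and all $a,\beta,\sigma$, we prove that
\begin{equation}\label{eq:sketch}
c\,\delta_N(T)\le\E\sup_{t\le T}\|f^N_t-\E f^N_t\|_*\le C\,\delta_N(T)\qquad\text{for all }T\ge1,\ N\ge N_0 .
\end{equation}
No deterministic curve approximates $f^N$ to a better order. If $u_L=0$, the concentration is uniform and $f_0$ has a moment of some positive order, then \eqref{eq:sketch} holds with $\of$ in place of $\E f^N$. This is true below, at and above the coil--stretch transition. Thus the rate on bounded intervals is exactly $1/N$, and the scaling limit holds uniformly on $[0,T_N]$ if and only if $\log T_N=o(N^2)$.

The upper bound comes from the inequality
\[
\E\exp\big(m\br{f^N_t,\phi}\big)\le\br{\E f^N_t,e^\phi}^m,\qquad m\asymp N^2,
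\]
valid for all $t$ and all bounded measurable $\phi$. For integer $m$, the empirical measure of $m$ independent samples of $\E f^N_t$ satisfies it with equality. In this sense the polymers in one flow fluctuate no more than $m$ polymers placed in $m$ independent flows.

As a consequence, in the coil regime the limits $t\to\infty$ and $N\to\infty$ commute. The stationary solution of \eqref{eq:FP} displays the power law, without averaging over the flow, up to lengths which grow like a power of $N$. On bounded time intervals we cover all $L^2$ data, hence all the data of \cite{FT}. For a general probability measure $f_0$, the limit holds if and only if the concentration has no atoms. Precise statements are in Section \ref{sec:main}.

\subsection{Literature review}
\subsubsection{The scalar case}
Scaling limits in which transport noise produces a deterministic diffusion were introduced by Galeati \cite{Galeati}. Convergence rates are proved in \cite{FGL}, and Gaussian fluctuations and large deviations in \cite{GL}. These works use the smoothing in $x$ of the limit equation. In the present scaling the diffusivity in $x$ is of order $N^{-2}$ and disappears in the limit.

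\subsubsection{The case with stretching}
The scaling which keeps the covariance of the velocity gradient finite was introduced in \cite{BFLT} for passive vector fields and in \cite{FT} for polymers. In \cite{FT} uniqueness is proved among ``quasi-regular'' solutions adapted to the noise, which is weaker than pathwise uniqueness. Tahraoui \cite{Tah} obtains the generalized Cauchy law from \eqref{eq:limit} by a singular limit in the time scale, taken after $N\to\infty$. Butori and Tahraoui \cite{BT} carry out both steps for the FENE model. In the three papers on polymers, the limit in $N$ is taken on a fixed interval and has no rate. We know of no earlier estimate for \eqref{eq:FP} which is uniform in time, and of no lower bound.

\subsubsection{Borrowed ideas}
Proposition \ref{prop:BL} is a geometric Brascamp--Lieb inequality with random, adapted projections. Its proof follows the stochastic approach of Borell, as developed by Lehec \cite{Lehec} and by Cordero-Erausquin and Maurey \cite{CM}. A comparable reduction to independent samples is known for read-$k$ families \cite{GLSS}. The use of Bessel's inequality in \eqref{eq:Bessel} comes from \cite{Galeati,FT}. The lower bound uses the commutator estimate of DiPerna and Lions \cite{DL} and an argument in the spirit of Norris' lemma \cite{Norris}.

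\subsubsection*{Structure of the paper}
Sections \ref{sec:not} and \ref{sec:corr} describe the setting and the covariance of the noise. Section \ref{sec:main} states the results and Section \ref{sec:about} explains the strategy. Well-posedness is proved in Section \ref{sec:wp}, the estimate \eqref{eq:sketch} in Section \ref{sec:fluct}, and the limit theorems in Section \ref{sec:limit}.

\section{Notations, definitions and problem formulation}\label{sec:not}

\subsection{Functional setting}
The torus $\T^2=(\R/2\pi\Z)^2$ carries the \emph{normalized} Lebesgue measure $dx$, and $E=\T^2\times\R^2$. We write $\br{\mu,\phi}=\int\phi\,d\mu$ and
\[
\br r=(1+|r|^2)^{1/2},\qquad z=r/\br r,\qquad \hat k=k/|k|,\qquad k^\perp=(-k_2,k_1).
\]
The space $\mathfrak s$ of traceless $2\times2$ matrices carries the Frobenius product $B:B'$. For functions on $E$ we set
\[
\|\phi\|_j=\sum_{i+i'\le j}\sup_E\,\br r^{i'}|\nabla_x^i\nabla_r^{i'}\phi| .
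\]
For $n=(k,l)\in\Z^2\times\Z^2$ let $\phi_n=e^{i(k\cdot x+l\cdot z)}$, so that $\|\phi_n\|_j\le C\br n^j$. For a finite measure $\mu$ on $E$ define
\begin{equation}\label{eq:norm}
\|\mu\|_*^2=\sum_{n\in\Z^4}\br n^{-10}|\br{\mu,\phi_n}|^2 .
\end{equation}
This is the $H^{-5}(\T^4)$ norm of the image of $\mu$ under $(x,r)\mapsto(x,z)$. It is bounded on probability measures and metrizes their weak convergence. We shall use that $\sum_n\br n^{-10}\|\phi_n\|_2^2<\infty$. Also, $|\br{\mu,\phi}|\le C_\phi\|\mu\|_*$ whenever $\phi$ is a smooth function of $(x,z)\in\T^2\times\{|z|\le1\}$.

The sub-Gaussian norm is $\|\xi\|_\sg=\inf\{s>0:\E e^{|\xi|^2/s^2}\le2\}$. By convexity,
\begin{equation}\label{eq:sg}
\Big\|\Big(\sum_j|\xi_j|^2\Big)^{1/2}\Big\|_\sg^2\le\sum_j\|\xi_j\|_\sg^2,\qquad \E\max_{1\le j\le n}|\xi_j|\le C\sqrt{\log(1+n)}\,\max_j\|\xi_j\|_\sg .
\end{equation}
The quadratic variation of a martingale $\cM$ is denoted by $[\cM]$. Constants $c,C,N_0$ may depend on $a,\beta,\sigma,u_L,f_0$. Unless indicated, they do not depend on $N$, $t$ or $T$.

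\subsection{Assumptions on the velocity}
We assume that $u_L:[0,\infty)\to C^2(\T^2;\R^2)$ is continuous and bounded, and that $\Div u_L=0$. On a bounded interval this is the assumption of \cite{FT}.

As there, split $\Z^2\setminus\{0\}$ into two halves $K_+$ and $K_-=-K_+$. Let $e_k=\cos(k\cdot x)$ on $K_+$ and $e_k=\sin(k\cdot x)$ on $K_-$. The functions $\sqrt2e_k$ are orthonormal, $e_k^2+e_{-k}^2=1$ and $\nabla e_k=ke_{-k}$. For $k\in K^N=\{k\in\Z^2:N\le|k|\le2N\}$ and a fixed $a>0$ put
\begin{equation}\label{eq:modes}
\sigma_k=\frac a{|k|^2}\,\hat k^\perp e_k,\qquad\text{so that}\qquad\nabla\sigma_k=\frac a{|k|}\,S_k\,e_{-k},\qquad S_k=\hat k^\perp\otimes\hat k\in\mathfrak s .
\end{equation}
Sums over $k$ run over $K^N$. The $W^k$ are independent Brownian motions with respect to a filtration $(\mathcal F_t)$, which may be larger than their own.

We have $S_{-k}=S_k$, $S_k^2=0$ and $\sigma_k\cdot\nabla e_{\pm k}=0$. Hence the It\^o and Stratonovich forms of \eqref{eq:model} coincide. The position equation
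\[
dX^x_t=u_L(t,X^x_t)\,dt+\sum_k\sigma_k(X^x_t)\,dW^k_t,\qquad X^x_0=x,
\]
generates a flow of $C^1$ diffeomorphisms which preserve $dx$, see \cite[Ch.~4]{Kunita}.

\section{It\^o--Stratonovich correctors and the noise seen by one polymer}\label{sec:corr}

Define a number $\alpha_N$ and symmetric operators $\cC_N$, $\cC_\infty$ on $\mathfrak s$ by
\[
\alpha_N=\frac{a^2}8\sum_k\frac1{|k|^4},\qquad\cC_N=\frac{a^2}2\sum_k\frac{S_k\otimes S_k}{|k|^2},\qquad\cC_\infty=\frac{a^2}2\int_{1\le|\xi|\le2}\frac{S_\xi\otimes S_\xi}{|\xi|^2}\,d\xi ,
\]
and let $\alpha_\infty=0$. Note that $\alpha_N\asymp a^2N^{-2}$. Pairing $k$ with $-k$, and then with $k^\perp$, gives at every point
\begin{equation}\label{eq:cov}
\sum_k\sigma_k\otimes\sigma_k=2\alpha_NI,\qquad\sum_k\sigma_k\otimes\nabla\sigma_k=0,\qquad\sum_k\nabla\sigma_k\otimes\nabla\sigma_k=\cC_N .
\end{equation}
The matrices $S_k$ for $k=(N,0),(0,N),(N,N)$ span $\mathfrak s$, so $\cC_N$ and $\cC_\infty$ are positive definite. We can therefore define $U_N(x):\R^{K^N}\to\R^2\oplus\mathfrak s$ by
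\[
U_N(x)v=\Big((2\alpha_N)^{-1/2}\sum_kv_k\sigma_k(x),\ \cC_N^{-1/2}\sum_kv_k\nabla\sigma_k(x)\Big).
\]

\begin{lemma}\label{lem:noise}
\begin{enumerate}
\item $|\cC_N-\cC_\infty|\le CN^{-4/3}$.
\item There is an absolute constant $c_*>0$ such that, with $M_N=c_*N^2$,
\[
U_N(x)U_N(x)^*=I,\qquad\int_{\T^2}|U_N(x)v|^2dx\le|v|^2/M_N .
\]
\item For each $\eta>0$, $U_N(x)U_N(y)^*\to0$ uniformly on $\{\operatorname{dist}(x,y)\ge\eta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\cC_N=N^{-2}\sum_{k\in\Z^2}H(k/N)$ and $\cC_\infty=\int H$, where $H$ is a smooth function times the indicator of an annulus. We use two classical facts, see \cite[Ch.~8]{SS}. First, $|\widehat H(\xi)|\le C\br\xi^{-3/2}$. Second, a centred disc of radius $L$ contains $\pi L^2+O(L^{2/3})$ lattice points.

Mollify $H$ at scale $N^{-4/3}$. Only $O(N^{2/3})$ lattice points lie within $N^{-1/3}$ of the circles $|k|=N$ and $|k|=2N$, so the sum changes by $O(N^{-4/3})$. By Poisson summation, the new sum differs from $\int H$ by at most
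\[
C\sum_{j\in\Z^2\setminus\{0\}}(N|j|)^{-3/2}(1+N^{-1/3}|j|)^{-2}\le CN^{-4/3}.
\]

(2) The identity is \eqref{eq:cov}. By (1), $\cC_N\ge ca^2I$ for all $N$, with $c$ absolute. By orthogonality of the $e_k$,
\[
\int|U_N(x)v|^2dx=\frac{a^2}2\sum_kv_k^2\Big(\frac1{2\alpha_N|k|^4}+\frac{|\cC_N^{-1/2}S_k|^2}{|k|^2}\Big)\le\frac{|v|^2}{c_*N^2}.
\]

(3) Pair $k$ with $-k$. The entries become combinations, with bounded coefficients, of sums $N^{-2}\sum_kh(k/N)e^{ik\cdot(x-y)}$, where $h$ runs over finitely many smooth functions on the annulus. Summation by parts along lattice lines bounds each sum by $C/(N\eta)$.
\end{proof}

Let $L_k\phi=\sigma_k\cdot\nabla_x\phi+(\nabla\sigma_kr)\cdot\nabla_r\phi$ and $A_N(r)=\sum_k(\nabla\sigma_kr)\otimes(\nabla\sigma_kr)$. By \eqref{eq:cov}, the corrector is $\frac12\sum_kL_k^2=\alpha_N\Delta_x+\frac12A_N:\nabla_r^2$. The matrix $A_N$ is divergence free and depends linearly on $\cC_N$. It converges to $A_\infty:=A$ by \cite[Lemma 3]{FT}, so Lemma \ref{lem:noise} gives
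\begin{equation}\label{eq:AN}
|A_N(r)-A(r)|\le CN^{-4/3}|r|^2 .
\end{equation}
For $1\le N\le\infty$ put
\[
\cL^N_t=u_L\cdot\nabla_x+(\nabla u_Lr-\beta^{-1}r)\cdot\nabla_r+\sigma^2\Delta_r+\alpha_N\Delta_x+\tfrac12A_N:\nabla_r^2 .
\]
Then $\|\cL^N_t\phi\|_0\le C\|\phi\|_2$. This operator is the generator of the It\^o system
\begin{equation}\label{eq:SDE}
\begin{cases}
dX=u_L(t,X)\,dt+\sqrt{2\alpha_N}\,dZ',\\
dR=(\nabla u_L(t,X)-\beta^{-1})R\,dt+(\cC_N^{1/2}dZ'')R+\sqrt2\,\sigma\,d\mathcal W,
\end{cases}
\end{equation}
where $Z=(Z',Z'')$ is a standard Brownian motion in $\R^2\oplus\mathfrak s$, independent of $\mathcal W$. Let $P^N_{s,t}$ be its transition operators, and $D_{s,t}$ the fundamental matrix of the linear equation for $R$. Since $S_k^2=0$, It\^o's formula gives $\det D_{s,t}=e^{-2(t-s)/\beta}$. Given $Z$ and the starting point $(x,r)$, the vector $R_t$ is Gaussian with mean $D_{0,t}r$ and covariance
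\begin{equation}\label{eq:Sigma}
\Sigma_t=2\sigma^2\int_0^tD_{s,t}D_{s,t}^{\top}\,ds .
\end{equation}

By Lemma \ref{lem:noise} and L\'evy's theorem, for each $x$ and $N<\infty$ the process
\[
Z^x_t=\int_0^tU_N(X^x_s)\,dW_s
\]
is a standard Brownian motion. It is the noise seen by a polymer starting at $x$: for this polymer, \eqref{eq:model} is exactly \eqref{eq:SDE} with $Z=Z^x$.

\begin{lemma}\label{lem:coupling}
For $p\in\R$ and $N\le\infty$ we have $\E\br{R_t}^p\le e^{C_pt}\br r^p$. If \eqref{eq:SDE} is solved for $N$ and for $\infty$ with the same data and noises, then for $p\ge2$
\begin{equation}\label{eq:coupling}
\|X^N_t-X^\infty_t\|_{L^p}+\|D^N_{0,t}-D^\infty_{0,t}\|_{L^p}+\br r^{-1}\|R^N_t-R^\infty_t\|_{L^p}\le C_pe^{C_pt}/N .
\end{equation}
The same holds from any initial time. Moreover, for $j\in\{0,2\}$,
\begin{equation}\label{eq:semigroups}
|P^N_{s,t}\phi-P^\infty_{s,t}\phi|(x,r)\le Ce^{C(t-s)}N^{-1}\br r^{-j}\,\|\br\cdot^j\phi\|_1 .
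\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $|\cL^N_t\br r^p|\le C_p\br r^p$. The bound on $X^N-X^\infty$ follows from Gr\"onwall's lemma and $\sqrt{\alpha_N}\le C/N$. The difference $R^N-R^\infty$ solves a linear equation with bounded coefficients and forcing
\[
\big(\nabla u_L(X^N)-\nabla u_L(X^\infty)\big)R^\infty dt+\big((\cC_N^{1/2}-\cC_\infty^{1/2})dZ''\big)R^\infty .
\]
Since $|\cC_N^{1/2}-\cC_\infty^{1/2}|\le C/N$, the inequalities of Burkholder and Gr\"onwall give the claim. The argument for $D$ is the same. Finally, distinguishing whether $|r-r'|\le\br r/2$ or not, we find
\[
|\phi(x,r)-\phi(x',r')|\le C\|\br\cdot^j\phi\|_1\big(\br r^{-j}+\br{r'}^{-j}\big)\big(|x-x'|+|r-r'|/\br r\big).
\]
Now \eqref{eq:semigroups} follows from H\"older's inequality.
\end{proof}

\section{Main results}\label{sec:main}

A signed Radon measure $\mu$ on $E$ is \emph{tempered} if $\int\br r^{-p}d|\mu|<\infty$ for some $p$. Probability measures and $L^2$ functions are tempered.

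\begin{definition}\label{def:sol}
A solution of \eqref{eq:FP} is an $(\mathcal F_t)$-progressive process $(f_t)$ of signed Radon measures with two properties. For each $T$ there is $p$ such that $\sup_{t\le T}\E(\int\br r^{-p}d|f_t|)^2<\infty$. For each $\phi\in C_c^\infty(E)$, almost surely for all $t$,
\begin{equation}\label{eq:weak}
\br{f_t,\phi}=\br{f_0,\phi}+\int_0^t\br{f_s,\cL^N_s\phi}\,ds+\sum_k\int_0^t\br{f_s,L_k\phi}\,dW^k_s .
\end{equation}
\end{definition}

The definition applies equally on a bounded interval. It includes the weak solutions of \cite[Definition 5]{FT}, with or without the quasi-regularity condition.

\begin{theorem}[Pathwise uniqueness]\label{thm:wp}
For every tempered $f_0$, equation \eqref{eq:FP} has a solution $f^N$ adapted to $W$, and pathwise uniqueness holds. For $N\le\infty$, equation \eqref{eq:weak} without its stochastic term has a unique deterministic solution $\of^N$, given by $\br{\of^N_t,\phi}=\br{f_0,P^N_{0,t}\phi}$. For finite $N$ we have $\of^N=\E f^N$, and $\of:=\of^\infty$ solves \eqref{eq:limit}.
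\end{theorem}
\begin{proof}See Section \ref{sec:wp}.\end{proof}

The $x$-marginal of a probability measure $f_0$ is denoted by $\rho_0$. We say that $f_0$ has \emph{bounded concentration} if it is a probability measure and $\rho_0$ has a density bounded by some $\Lambda<\infty$. No regularity in $r$ is required.

\begin{theorem}[Comparison with independent polymers]\label{thm:laplace}
Let $f_0$ have bounded concentration and let $m=c_*N^2/\Lambda$. For all $N\ge1$, $t\ge0$ and bounded measurable $\phi:E\to\R$,
\begin{equation}\label{eq:laplace}
\E\exp\big(m\br{f^N_t,\phi}\big)\le\br{\of^N_t,e^\phi}^m .
\end{equation}
In particular,
\begin{equation}\label{eq:hoeffding}
\Var\br{f^N_t,\phi}\le\frac{\br{\of^N_t,\phi^2}}m,\qquad\|\br{f^N_t-\of^N_t,\phi}\|_\sg\le\frac CN\|\phi\|_0 .
\end{equation}
\end{theorem}
\begin{proof}See Section \ref{sec:BL}.\end{proof}

The number $m$ does not depend on $t$, $u_L$, $a$, $\beta$ or $\sigma$.

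\begin{theorem}[Exact size of the fluctuations]\label{thm:sharp}
Let $f_0$ have bounded concentration. For all $T\ge1$, $\varepsilon>0$ and $N\ge N_0$,
\begin{gather}
P\Big(\sup_{t\le T}\|f^N_t-\of^N_t\|_*>\varepsilon\Big)\le4Te^{-cN^2\varepsilon^2},\label{eq:tail}\\
c\,\delta_N(T)\le\E\sup_{t\le T}\|f^N_t-\of^N_t\|_*\le C\,\delta_N(T).\label{eq:sharp}
\end{gather}
The lower bound holds with any deterministic curve in place of $\of^N$.
\end{theorem}
\begin{proof}See Sections \ref{sec:upper} and \ref{sec:lower}.\end{proof}

We now turn to the limit equation, first on a fixed interval.

\begin{theorem}[Bounded time intervals]\label{thm:finite}
Fix $T\ge1$.
\begin{enumerate}
\item If $f_0$ has bounded concentration, then $c/N\le\E\sup_{t\le T}\|f^N_t-\of_t\|_*\le C_T/N$ for $N\ge N_0$.
\item If $f_0\in L^2(E)$ and $\phi\in C_c^\infty(E)$, then
\[
\E\sup_{t\le T}|\br{f^N_t-\of_t,\phi}|^2\le C_{T,\phi}\|f_0\|_{L^2}^2N^{-2},
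\]
and the supremum tends to zero almost surely.
\item If $f_0$ is a probability measure, then $\sup_{t\le T}\|f^N_t-\of_t\|_*\to0$ in probability if and only if $\rho_0$ has no atoms.
\end{enumerate}
\end{theorem}
\begin{proof}See Section \ref{sec:finite}.\end{proof}

Together with the uniform bounds of \cite[Theorem 7]{FT}, part (2) gives the weak convergences of \cite[Theorem 9]{FT} for the whole sequence and on the original probability space.

For long times and $u_L\ne0$ we use a \emph{coil condition}. It asks that, for some $q\in(0,1]$ and $t_*>0$,
\begin{equation}\label{eq:coil}
\sup_{s\ge0,\ x\in\T^2}\E\big[\,|D^\infty_{s,s+t_*}|^q\ \big|\ X_s=x\big]<1 ,
\end{equation}
where $|\cdot|$ is the operator norm. We show in Section \ref{sec:coil} that it holds if $k_T+\sup|\nabla u_L|<1/\beta$. For $u_L=0$ it is equivalent to $\beta k_T<1$.

\begin{theorem}[Sharp rate and time horizon]\label{thm:long}
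Let $f_0$ have bounded concentration, and let $\int|r|^qdf_0<\infty$ for some $q>0$.
\begin{enumerate}
\item Let $u_L=0$ and $\rho_0\equiv1$, with $a,\beta,\sigma>0$ arbitrary. For all $T\ge1$ and $N\ge N_0$,
\begin{equation}\label{eq:long}
c\,\delta_N(T)\le\E\sup_{t\le T}\|f^N_t-\of_t\|_*\le C\,\delta_N(T),\qquad\sup_{t\ge0}\E\|f^N_t-\of_t\|_*\le\frac CN .
\end{equation}
\item If $u_L=0$ and $\rho_0\not\equiv1$, then \eqref{eq:long} holds with $e^{\alpha_Nt\Delta_x}\of_t$ in place of $\of_t$.
\item If \eqref{eq:coil} holds and $\rho_0\equiv1$, then \eqref{eq:long} holds with $CN^{-\theta}$ added to both upper bounds, for some $\theta>0$.
\end{enumerate}
Let $T_N\ge1$. In cases (1) and (3), $\sup_{t\le T_N}\|f^N_t-\of_t\|_*\to0$ in probability if and only if $\log T_N=o(N^2)$. In case (2) this happens if and only if $T_N=o(N^2)$. Whenever the convergence holds, it is almost sure.
\end{theorem}
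\begin{proof}See Sections \ref{sec:coil} and \ref{sec:zero}.\end{proof}

\subsection{Stationary solutions and power-law tail}
Let $u_L=0$ and put
\[
\gamma=\frac2{\beta k_T}-2,\qquad b=\frac{2\sigma^2}{k_T}.
\]
The function $(1+|r|^2/b)^{-1-\gamma/2}$ is the stationary solution of \eqref{eq:limit} computed in \cite{FT}. It is integrable on $\R^2$ exactly when $\gamma>0$, that is $\beta k_T<1$ (compare \cite{Tah}). In that case let $\nu$ be the corresponding probability measure, so that $\nu(|r|>\ell)=(1+\ell^2/b)^{-\gamma/2}$. We extend $W$ to negative times.

\begin{theorem}\label{thm:stat}
Let $u_L=0$, $\beta k_T<1$ and $N\ge N_0$. Equation \eqref{eq:FP} has a stationary solution $(f^{N,\star}_t)_{t\in\R}$, consisting of probability densities with uniform concentration. For every $f_0$ as in Theorem \ref{thm:long}(1), and some $\kappa>0$ independent of $N$,
\[
\E\|f^N_t-f^{N,\star}_t\|_*\le Ce^{-\kappa t},\qquad\E\|f^{N,\star}_t-dx\otimes\nu\|_*\le C/N .
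\]
Moreover, if $\ell_N=o(N^{2/\gamma})$, then for each $t$
\[
\sup_{0\le\ell\le\ell_N}\left|\frac{f^{N,\star}_t(|r|>\ell)}{(1+\ell^2/b)^{-\gamma/2}}-1\right|\longrightarrow0\quad\text{in probability}.
\]
\end{theorem}
\begin{proof}See Section \ref{sec:stat}.\end{proof}

\begin{remark}
We do not claim that the exponent $\theta$ in Theorem \ref{thm:long}(3) or the range $o(N^{2/\gamma})$ in Theorem \ref{thm:stat} is optimal. The exponent $\theta$ enters only in the comparison of the two deterministic solutions $\of^N$ and $\of$.
\end{remark}

\section{About the proofs}\label{sec:about}

The energy estimates for \eqref{eq:FP} grow exponentially in time, so we argue in Lagrangian terms. An observable $\br{f^N_t,\phi}$ is an average over $x$ of functionals of the Brownian motions $Z^x$. These are correlated in a complicated way, since trajectories separate and meet again. But the flow preserves area. By Lemma \ref{lem:noise}(2), at every instant and in every realization, a given direction of $dW$ therefore accounts for at most a fraction $1/M_N$ of the average noise. This fact alone gives Theorem \ref{thm:laplace}.

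For the lower bound, we must show that some observable keeps receiving noise at rate $N^{-2}$. This rate is proportional to the energy of $f^N$ at frequencies $|k|\sim N$, which weak convergence does not see. We show that the noise itself replenishes this energy, except with probability $Ce^{-cN^2}$ per unit time. The observables are the entries of the bounded conformation tensor $z\otimes z$, which remain sensitive to the flow even when all polymers are very long.

What remains is to compare $\of^N$ with $\of$ for all times. The delicate case is the transition $\beta k_T=1$, where relaxation is only algebraic. There the exponent $4/3$ in \eqref{eq:AN} absorbs a logarithm.

\section{Existence and pathwise uniqueness}\label{sec:wp}

\subsection{Existence}
For the solution of \eqref{eq:SDE} started at $(x,r)$, let
\[
\Phi^N_t[\phi](x,r,Z)=\E[\phi(X_t,R_t)\mid Z],
\]
in a jointly measurable version. Define $f^N$ by
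\begin{equation}\label{eq:rep}
\br{f^N_t,\phi}=\int_E\Phi^N_t[\phi](x,r,Z^x)\,f_0(dx,dr).
\end{equation}
The growth condition of Definition \ref{def:sol} follows from Lemma \ref{lem:coupling} and Minkowski's inequality. Apply It\^o's formula to $\phi$ along \eqref{eq:model}, condition on $W$, and integrate against $f_0$ by the stochastic Fubini theorem. This gives \eqref{eq:weak}. Taking full expectations instead shows that $\br{f_0,P^N_{0,t}\phi}$ solves the deterministic equation, also for $N=\infty$.

If $f_0$ is a probability measure, so is $f^N_t$, and \eqref{eq:weak} holds for all $C^2$ functions with $\|\phi\|_2<\infty$. The $x$-marginal of $f^N_t$ is the image of $\rho_0$ under an area-preserving map. Hence the bound $\Lambda$ is preserved, and so is uniform concentration.

\subsection{Uniqueness}
Here $N$ is fixed and constants may depend on it. Let $f$ be the difference of two solutions, and let $\mu_t=\E[f_t\otimes f_t]$. On a bounded time interval, $\int\br r^{-p}\br{r'}^{-p}d|\mu_t|$ is bounded. By \eqref{eq:weak} and Doob's inequality, $\sup_{t\le T}|\br{f_t,\phi}|$ is square integrable. So the stochastic integrals in It\^o's product formula have mean zero, and
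\[
\br{\mu_t,\Psi}=\int_0^t\br{\mu_s,\mathcal A_s\Psi}\,ds,\qquad\mathcal A_s=\cL^N_s\otimes I+I\otimes\cL^N_s+\sum_kL_k\otimes L_k,
\]
for $\Psi=\phi\otimes\phi'$. By density and truncation this extends to smooth $\Psi$ which, with their derivatives, decay faster than any power of $|r|+|r'|$. It also extends to time-dependent such functions, with the additional term $\partial_s\Psi$.

The operator $\mathcal A_s$ generates the motion of two polymers with the same $W$ and independent thermal noises. Let $u^\varepsilon$ be a spatial mollification of $u_L$, and $\mathcal A^\varepsilon_s$ the corresponding generator. Fix $t$ and $\phi\in C_c^\infty(E)$. Let $\Psi^\varepsilon_s$ be the expectation of $\phi\otimes\phi$ at time $t$ for the mollified pair started at time $s$.

Each elongation has the form $R_t=D(x)r+G(x)$. The variables $D$, $D^{-1}$, $G$ and the $x$-derivatives of $X_t$, $D$, $G$ have moments of all orders, uniformly in $x$. When $(X_t,R_t)$ lies in the support of $\phi$, we have $|r|\le|D^{-1}|(C+|G|)$. Hence $\Psi^\varepsilon$ is smooth in space and rapidly decreasing with its derivatives, and it solves $\partial_s\Psi^\varepsilon+\mathcal A^\varepsilon_s\Psi^\varepsilon=0$. The bounds on its first derivatives involve only $\|u^\varepsilon\|_{C^2}$, so they are uniform in $\varepsilon$. Since $\mathcal A_s-\mathcal A_s^\varepsilon$ is of first order,
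\[
\E\br{f_t,\phi}^2=\int_0^t\br{\mu_s,(\mathcal A_s-\mathcal A^\varepsilon_s)\Psi^\varepsilon_s}\,ds\le C_{t,\phi}\sup_{s\le t}\|u_L(s)-u^\varepsilon(s)\|_{C^1}\longrightarrow0 .
\]
Thus $f=0$. The same argument with one polymer gives uniqueness for the deterministic equations. This proves Theorem \ref{thm:wp}.\qed

\section{Fluctuations around the mean}\label{sec:fluct}

From now on $Y_t=f^N_t-\of^N_t$. By \eqref{eq:weak},
\begin{equation}\label{eq:Y}
\br{Y_t,\phi}=\int_0^t\br{Y_s,\cL^N_s\phi}\,ds+\cM^\phi_t,\qquad\cM^\phi_t=\sum_k\int_0^t\br{f^N_s,L_k\phi}\,dW^k_s .
\end{equation}

\subsection{A Brascamp--Lieb inequality for the flow}\label{sec:BL}

\begin{proposition}\label{prop:BL}
Let $\Psi$ be a bounded measurable function on $\T^2\times C([0,t];\R^2\oplus\mathfrak s)$, and let $Z$ be a standard Brownian motion. Then
\begin{equation}\label{eq:BL}
\E\exp\Big(M_N\int\Psi(x,Z^x)\,dx\Big)\le\exp\Big(M_N\int\log\E e^{\Psi(x,Z)}\,dx\Big).
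\end{equation}
If $\Psi$ is only square integrable, then
\begin{equation}\label{eq:var}
\Var\int\Psi(x,Z^x)\,dx\le\frac1{M_N}\int\Var\Psi(x,Z)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Each $Z^x$ has the law of $Z$. So both sides of \eqref{eq:BL} are continuous under uniformly bounded convergence in measure, for the product of $dx$ and Wiener measure. We may therefore assume that $\Psi$ is a step function of $x$.

The martingale $\E[e^{\Psi(x,Z)}\mid Z_{s'},\,s'\le s]$ is bounded above and away from zero. The martingale representation theorem and It\^o's formula for its logarithm give a square integrable predictable functional $h(x,s,Z)$ such that
\[
\Psi(x,Z)=\log\E e^{\Psi(x,Z)}+\int_0^th\cdot dZ-\frac12\int_0^t|h|^2ds .
\]
Substitute $Z^x$ for $Z$, write $h^x_s=h(x,s,Z^x)$, and integrate in $x$. By the stochastic Fubini theorem,
\begin{equation}\label{eq:BLproof}
M_N\int\big(\Psi(x,Z^x)-\log\E e^{\Psi(x,Z)}\big)dx=\int_0^tV_s\cdot dW_s-\frac{M_N}2\int_0^t\!\!\int|h^x_s|^2dx\,ds,
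\end{equation}
where $V_s=M_N\int U_N(X^x_s)^*h^x_s\,dx$. The map $x\mapsto X^x_s$ preserves $dx$. Hence, by Lemma \ref{lem:noise}(2), every unit vector $v$ satisfies
\[
(V_s\cdot v)^2\le M_N^2\int|h^x_s|^2dx\int|U_N(X^x_s)v|^2dx\le M_N\int|h^x_s|^2dx .
\]
So \eqref{eq:BLproof} is at most $\int_0^tV\cdot dW-\frac12\int_0^t|V|^2ds$, whose exponential has mean at most one. This is \eqref{eq:BL}.

Replace $\Psi$ by $\lambda\Psi$, take logarithms and compare the terms of order $\lambda^2$ as $\lambda\to0$. This gives \eqref{eq:var} for bounded $\Psi$, and the general case follows by truncation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
Disintegrate $f_0=\rho_0(dx)f_0(dr|x)$ and set
\begin{equation}\label{eq:Psi}
\Psi^N_t(x,Z)=\int\Phi^N_t[\phi](x,r,Z)\,f_0(dr|x).
\end{equation}
Apply \eqref{eq:BL} to $\rho_0\Psi^N_t/\Lambda$. Since $0\le\rho_0/\Lambda\le1$, repeated use of Jensen's inequality gives
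\[
\log\E e^{m\br{f^N_t,\phi}}\le m\int\rho_0\log\E e^{\Psi^N_t}dx\le m\log\int\rho_0\,\E e^{\Psi^N_t}dx\le m\log\br{\of^N_t,e^\phi}.
\]
This is \eqref{eq:laplace}. The variance bound follows by expansion to second order. The sub-Gaussian bound follows from Hoeffding's lemma, which gives $\E e^{\lambda\br{Y_t,\phi}}\le e^{\lambda^2\|\phi\|_0^2/(2m)}$ for all $\lambda\in\R$.
\end{proof}

\subsection{The upper bound}\label{sec:upper}
In the rest of this section $f_0$ has bounded concentration. For a bounded function $\chi$ on $E$, let $\Pi_t\chi$ be the density of the $x$-marginal of $\chi f^N_t$. Then $|\Pi_t\chi|\le\Lambda\|\chi\|_0$. By \eqref{eq:modes},
\[
\br{f^N_t,L_k\phi}=\frac a{|k|^2}\,\hat k^\perp\cdot\int e_k\,\Pi_t(\nabla_x\phi)\,dx+\frac a{|k|}\,S_k:\int e_{-k}\,\Pi_t(\nabla_r\phi\otimes r)\,dx .
\]
Bessel's inequality yields
\begin{equation}\label{eq:Bessel}
\sum_k|\br{f^N_t,L_k\phi}|^2\le\frac C{N^2}\sup_E\big(N^{-2}|\nabla_x\phi|^2+|r|^2|\nabla_r\phi|^2\big).
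\end{equation}

For an integer $j\ge0$, equation \eqref{eq:Y} gives
\[
\sup_{j\le t\le j+1}|\br{Y_t,\phi}|\le|\br{Y_j,\phi}|+\int_j^{j+1}|\br{Y_s,\cL^N_s\phi}|\,ds+\sup_{j\le t\le j+1}|\cM^\phi_t-\cM^\phi_j| .
\]
Each term has sub-Gaussian norm at most $C\|\phi\|_2/N$. For the first two this follows from \eqref{eq:hoeffding}. For the third it follows from \eqref{eq:Bessel} and the exponential martingale inequality. Apply this to the real and imaginary parts of the $\phi_n$ and use \eqref{eq:sg}. We get
\begin{equation}\label{eq:unit}
\Big\|\sup_{j\le t\le j+1}\|Y_t\|_*\Big\|_\sg\le\frac CN\qquad\text{for all }j\ge0 .
\end{equation}
A union bound gives \eqref{eq:tail}. The upper bound in \eqref{eq:sharp} follows from \eqref{eq:sg} and $\|Y_t\|_*\le C$.

\subsection{The lower bound}\label{sec:lower}
Fix a radial function $w\in C_c^\infty(\{1<|\xi|<2\})$ with $0\le w\le1$ and $w\not\equiv0$. Write $w_k=w(k/N)$ and $\partial_k=(S_kr)\cdot\nabla_r$. We use the three observables in $\mathcal O=\{z_1^2,\,z_2^2,\,z_1z_2\}$.

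For any matrix $B$ we have $(Br)\cdot\nabla_rz=Bz-(z\cdot Bz)z$, and $\br r^{-2}=1-|z|^2$. It follows that the operators $(Br)\cdot\nabla_r$ and $\Delta_r$ map polynomials in $z$ to polynomials in $z$. For $\psi\in\mathcal O$, the seminorm
\[
\cS_\psi(\mu)=\Big(N^{-2}\sum_kw_k^2\,\br{\mu,\partial_k^2\psi}^2\Big)^{1/2}
\]
therefore satisfies
\begin{equation}\label{eq:Sbounds}
\cS_\psi(\mu)\le C\|\mu\|_*,\qquad\cS_\psi(\of^N_t-\of^N_s)\le C|t-s| .
\end{equation}

\begin{lemma}\label{lem:nondeg}
There are $c_0>0$ and $\tau\in(0,\frac12]$ with the following property. For $N\ge N_0$ and each interval $I_j=[\frac12+j\tau,\frac12+(j+1)\tau]$, $j\ge0$, there is a deterministic $\psi_j\in\mathcal O$ such that
\[
P\big(\cS_{\psi_j}(f^N_t)\ge c_0\text{ for all }t\in I_j\big)\ge1-Ce^{-cN^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Sigma} and Minkowski's determinant inequality,
\[
\sqrt{\det\Sigma_t}\ge2\sigma^2\int_0^te^{-2(t-s)/\beta}ds .
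\]
So for $t\ge\frac12$ the law of $R_t$ has a density bounded by a constant, and $\br{\of^N_t,|z|^4}\ge c$.

A direct computation gives
\[
\partial_k^2(\hat k\cdot z)^2=-2(\hat k\cdot z)^4+8(\hat k\cdot z)^4(\hat k^\perp\cdot z)^2 .
\]
The average of the right-hand side over the directions $\hat k$ is $-\frac34|z|^4+\frac12|z|^6\le-\frac14|z|^4$. The corresponding Riemann sums converge uniformly on $|z|\le1$. Thus, for $N\ge N_0$ and $t\ge\frac12$,
\[
N^{-2}\sum_kw_k^2\,\br{\of^N_t,\partial_k^2(\hat k\cdot z)^2}\le-c .
\]
The function $(\hat k\cdot z)^2$ is a combination of the elements of $\mathcal O$ with coefficients in $[-1,1]$. By the Cauchy--Schwarz inequality, $\max_{\psi\in\mathcal O}\cS_\psi(\of^N_t)\ge3c_0$ for some $c_0>0$.

Let $\psi_j$ attain the maximum at the left endpoint of $I_j$. By \eqref{eq:Sbounds}, $\cS_{\psi_j}(\of^N_t)\ge2c_0$ on $I_j$ if $\tau$ is small. We conclude by \eqref{eq:Sbounds} and \eqref{eq:unit}.
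\end{proof}

\begin{lemma}\label{lem:clock}
There is $c_1>0$ such that, for $N\ge N_0$ and all $j\ge0$,
\[
P\Big(\int_{I_j}\sum_k\br{f^N_t,L_k\psi_j}^2dt\ge\frac{c_1}{N^2}\Big)\ge1-Ce^{-cN^2}.
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_j$, and let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\T^2)$.

\emph{Step 1: the energy in the shell.} The matrix $\chi=\nabla_r\psi\otimes r$ is a polynomial in $z$, so $g_t=\Pi_t\chi$ is bounded. Let $J$ be the Fourier multiplier from matrix fields to scalar fields defined by $\widehat{Jg}(k)=w_k\,S_k:\widehat g(k)$. Its symbol is real and even, and
\[
Jg(x)=\int_{\R^2}N^2\mathsf K(Ny):g(x-y)\,dy
\]
for a Schwartz function $\mathsf K$ independent of $N$. Put $F_t=Jg_t$. This is a trigonometric polynomial with $|F_t|\le C$, and
\begin{equation}\label{eq:Fk}
(F_t,e_{-k})=w_k\,\br{f^N_t,e_{-k}\partial_k\psi}.
\end{equation}
Since $L_k\psi=a|k|^{-1}e_{-k}\partial_k\psi$, we have
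\begin{equation}\label{eq:clockenergy}
\sum_k\br{f^N_t,L_k\psi}^2\ge\frac{a^2}{8N^2}\|F_t\|^2 .
\end{equation}

\emph{Step 2: the energy balance.} Test \eqref{eq:weak} with products of $\chi$ and functions of $x$. We obtain
\[
dF=\big(-J\Div(u_Lg)+\alpha_N\Delta F+J\Pi_t(\cL^N_t\chi)\big)dt+\sum_k\Theta_k\,dW^k,
\]
where the divergence acts on each entry of $g$. The trigonometric polynomials $\Theta_k$ are determined by $(\Theta_k,\varphi)=\br{f^N_t,L_k(J^*\varphi:\chi)}$ for all $\varphi$. The last two drift terms are bounded, because $\alpha_N\le CN^{-2}$. So is the commutator
\[
u_L\cdot\nabla Jg-J\Div(u_Lg)=\int_{\R^2}N^3\big((u_L(x)-u_L(x-y))\cdot\nabla\mathsf K\big)(Ny):g(x-y)\,dy ,
\]
because $u_L$ is Lipschitz. Since $(F,u_L\cdot\nabla F)=0$, It\^o's formula gives
\begin{equation}\label{eq:energy}
d\|F\|^2\ge\Big(\sum_k\|\Theta_k\|^2-C\|F\|\Big)dt+d\mathcal N,\qquad d\mathcal N=2\sum_k(\Theta_k,F)\,dW^k .
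\end{equation}
We have $|J^*F|\le C$ and $|\nabla J^*F|\le CN$. So \eqref{eq:Bessel}, with $\phi=J^*F:\chi$, shows that $d[\mathcal N]\le CN^{-2}dt$.

\emph{Step 3: the source term.} By \eqref{eq:Fk} and $\sigma_k\cdot\nabla e_{-k}=0$,
\[
(\Theta_k,e_{-k})=w_k\,\br{f^N_t,L_k(e_{-k}\partial_k\psi)}=\frac{aw_k}{|k|}\br{f^N_t,e_{-k}^2\,\partial_k^2\psi}.
\]
Add the same identity for $-k$. Since $e_k^2+e_{-k}^2=1$, the oscillating factor disappears:
\[
(\Theta_k,e_{-k})+(\Theta_{-k},e_k)=\frac{aw_k}{|k|}\br{f^N_t,\partial_k^2\psi}.
\]
The square of the left-hand side is at most $\|\Theta_k\|^2+\|\Theta_{-k}\|^2$. Summing over $k$,
\[
\sum_k\|\Theta_k\|^2\ge\frac{a^2}8\,\cS_\psi(f^N_t)^2 .
\]

\emph{Step 4: conclusion.} Write $I_j=[t_0,t_1]$. Multiply \eqref{eq:energy} by $\lambda(t)=(t-t_0)(t_1-t)$ and integrate by parts, using $\|F\|^2\le C\|F\|$. On the event of Lemma \ref{lem:nondeg} we get
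\[
C\int_{I_j}\|F_t\|\,dt\ge c_2+\int_{I_j}\lambda\,d\mathcal N,\qquad c_2=\frac{a^2c_0^2\tau^3}{48}.
\]
By the exponential martingale inequality, the last integral is at least $-c_2/2$ outside an event of probability $e^{-cN^2}$. Hence $\int_{I_j}\|F_t\|^2dt\ge c$ with probability at least $1-Ce^{-cN^2}$. Now use \eqref{eq:clockenergy}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sharp}]
Let $n=\min\{\lfloor(T-\frac12)/\tau\rfloor,\lfloor e^{c'N^2}\rfloor\}$ with $c'>0$ small. Then $n\ge1$, the intervals $I_0,\dots,I_{n-1}$ lie in $[0,T]$, and
\[
\varepsilon_n:=\sqrt{\log(1+n)}/N\ge c\,\delta_N(T).
\]
For $N\ge N_0$, the events of Lemma \ref{lem:clock} for $j<n$ all occur with probability at least $3/4$.

Let $\cM$ be the real martingale which vanishes up to time $\frac12$ and has the increments of $\cM^{\psi_j}$ on $I_j$. By the Dambis--Dubins--Schwarz theorem, $\cM_t=B_{[\cM]_t}$ for a Brownian motion $B$, possibly on an enlarged space. Put $h=c_1N^{-2}$. On the event above, $[\cM]$ increases by at least $h$ on each $I_j$ with $j<n$. So each interval $[ih,(i+1)h]$ with $i<n$ is covered by the images under $[\cM]$ of at most two of these $I_j$, and
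\[
\max_{i<n}|B_{(i+1)h}-B_{ih}|\le2\max_{j<n}\osc_{I_j}\cM .
\]
The left-hand side is the largest modulus of $n$ independent centred Gaussian variables of variance $h$. It exceeds $c\varepsilon_n$ with probability at least $1/2$. Therefore
\begin{equation}\label{eq:osc}
\E\max_{j<n}\osc_{I_j}\cM\ge c_3\varepsilon_n .
\end{equation}

On the other hand, by \eqref{eq:Y},
\[
\osc_{I_j}\cM\le C\sup_{t\le T}\|Y_t\|_*+\int_{I_j}|\br{Y_s,\cL^N_s\psi_j}|\,ds .
\]
The function $\cL^N_s\psi_j$ is a polynomial in $z$ of bounded degree, whose coefficients are bounded in $C^1(\T^2)$. Mollifying them at scale $\eta$, we write $\cL^N_s\psi_j=\phi'_s+\phi''_s$ with $|\br{\mu,\phi'_s}|\le C_\eta\|\mu\|_*$ and $\|\phi''_s\|_0\le C\eta$. By \eqref{eq:hoeffding}, the variable $\int_{I_j}|\br{Y_s,\phi''_s}|ds$ has sub-Gaussian norm at most $C\eta/N$. With \eqref{eq:sg} and \eqref{eq:osc} this gives
\[
c_3\varepsilon_n\le C_\eta\,\E\sup_{t\le T}\|Y_t\|_*+C\eta\,\varepsilon_n .
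\]
Choosing $\eta$ small proves the lower bound in \eqref{eq:sharp}.

Finally, let $(\mu_t)$ be any deterministic curve. By Jensen's inequality, $\|\of^N_t-\mu_t\|_*\le\E\|f^N_t-\mu_t\|_*$. Hence $\E\sup_{t\le T}\|Y_t\|_*\le2\,\E\sup_{t\le T}\|f^N_t-\mu_t\|_*$.
\end{proof}

\section{Diffusion scaling limit as $N\to\infty$}\label{sec:limit}

\subsection{Proof of Theorem \ref{thm:finite}}\label{sec:finite}
(1) By \eqref{eq:semigroups} with $j=0$, every probability measure $f_0$ satisfies
\begin{equation}\label{eq:meanfinite}
\|\of^N_t-\of_t\|_*\le Ce^{Ct}/N .
\end{equation}
Combine this with Theorem \ref{thm:sharp}.

(2) Since $\br r^{-2}\in L^2(E)$, \eqref{eq:semigroups} with $j=2$ gives $|\br{\of^N_t-\of_t,\phi}|\le C_{T,\phi}\|f_0\|_{L^2}/N$. The map $r\mapsto R_t$ is affine with determinant $e^{-2t/\beta}$. So for bounded $\chi$ with compact support,
\[
\Big|\int\Phi^N_t[\chi](x,r,Z)f_0(x,r)\,dr\Big|\le e^{t/\beta}\|f_0(x,\cdot)\|_{L^2(\R^2)}\sup_y\|\chi(y,\cdot)\|_{L^2(\R^2)} .
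\]
By \eqref{eq:var}, $\E\br{Y_t,\chi}^2\le C_{T,\phi}\|f_0\|^2_{L^2}N^{-2}$ for $\chi=\phi$ and for $\chi=\cL^N_t\phi$. By \eqref{eq:Y} the same bound holds for $\E|\cM^\phi_T|^2$. Doob's inequality and \eqref{eq:Y} then give it for $\E\sup_{t\le T}\br{Y_t,\phi}^2$. Almost sure convergence follows because $\sum N^{-2}<\infty$.

(3) Let $\phi$ be real with $\|\phi\|_2<\infty$. With the notation \eqref{eq:Psi}, we have $\br{f^N_t,\phi}=\int\Psi^N_t(x,Z^x)\rho_0(dx)$. By \eqref{eq:coupling}, $\Psi^N_t(x,\cdot)\to\Psi^\infty_t(x,\cdot)$ boundedly and in Wiener measure.

Let $x\ne y$. The paths $X^x$ and $X^y$ converge in probability, uniformly on $[0,T]$, to two trajectories of $u_L$ which never meet. By Lemma \ref{lem:noise}(3), the cross variation $\int_0^\cdot U_N(X^x_s)U_N(X^y_s)^*ds$ of $Z^x$ and $Z^y$ tends to zero. So $(Z^x,Z^y)$ converges in law to a pair of independent Brownian motions. The two marginal laws do not depend on $N$. Hence the covariance of bounded measurable functionals of $Z^x$ and of $Z^y$ tends to zero, by $L^2$ approximation with continuous functionals. Dominated convergence gives
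\begin{equation}\label{eq:atoms}
\lim_{N\to\infty}\Var\br{f^N_t,\phi}=\sum_x\rho_0(\{x\})^2\,\Var\Psi^\infty_t(x,Z).
\end{equation}

If $\rho_0$ has no atoms, then $\br{Y_t,\phi}\to0$ in $L^2$ for each $t$. Since $\sum_k(L_k\phi)^2\le C_\phi$, equation \eqref{eq:Y} gives $\E\br{Y_t-Y_s,\phi}^4\le C_{T,\phi}|t-s|^2$. By Kolmogorov's tightness criterion, the convergence is uniform on $[0,T]$, in probability. Summing over the $\phi_n$ and using \eqref{eq:meanfinite} proves the claim.

Conversely, suppose that convergence holds and that $x$ is an atom. Start \eqref{eq:SDE}, with $N=\infty$, from $\delta_x\otimes f_0(dr|x)$, and let $\mu_t$ be the law of $R_t$ given $Z$. By \eqref{eq:atoms}, $\br{\mu_t,\psi}$ is deterministic for all $t\le T$ and $\psi\in C_c^\infty(\R^2)$. It then equals its mean, which has finite variation. So its martingale part $\int_0^t\br{\mu_s,\nabla\psi\otimes r}:\cC_\infty^{1/2}dZ''_s$ vanishes. Since $\cC_\infty$ is invertible, $\br{\mu_T,(Br)\cdot\nabla\psi}=0$ for all $B\in\mathfrak s$. Thus $\mu_T$ is invariant under $SL_2(\R)$. By \eqref{eq:Sigma} it has a density, which must then be constant. This is impossible for a probability measure.\qed

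\subsection{Long times under the coil condition}\label{sec:coil}
We first reduce Theorem \ref{thm:long} to deterministic estimates. By Theorem \ref{thm:sharp} and \eqref{eq:unit}, parts (1), (2) and (3) follow if, uniformly in $t\ge0$, we have respectively
\begin{equation}\label{eq:goal}
\|\of^N_t-\of_t\|_*\le\frac CN,\qquad\|\of^N_t-e^{\alpha_Nt\Delta_x}\of_t\|_*\le\frac CN,\qquad\|\of^N_t-\of_t\|_*\le\frac C{N^\theta}.
\end{equation}
The statements on $T_N$ follow as well. In cases (1) and (3), sufficiency comes from \eqref{eq:tail} and the Borel--Cantelli lemma. Necessity comes from the lower bound, since the distances are bounded. In case (2), we use in addition that $\|e^{\alpha_Nt\Delta_x}\of_t-\of_t\|_*\le C\sqrt{\alpha_Nt}$. For necessity, choose $k\ne0$ with $\widehat\rho_0(k)\ne0$. Testing with $e^{ik\cdot x}$ gives $\|\of^N_t-\of_t\|_*\ge c(1-e^{-\alpha_N|k|^2t})$.

We now discuss \eqref{eq:coil}. If $\vartheta$ is the polar angle of $r$, then
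\begin{equation}\label{eq:polar}
\tfrac12A:\nabla_r^2-\beta^{-1}r\cdot\nabla_r=\frac{k_T}2\big(|r|^2\Delta_r-\gamma\,r\cdot\nabla_r\big)+k_T\partial_\vartheta^2 .
\end{equation}
Applying this to $|r|^q$, we find for every unit vector $v$
\[
\E|D^\infty_{s,s+t}v|^q\le\exp\Big(qt\Big(\frac{k_T}2(q-\gamma)+\sup|\nabla u_L|\Big)\Big),
\]
with equality if $u_L=0$. As $k_T\gamma/2=\beta^{-1}-k_T$, this proves the claims made after \eqref{eq:coil}. For $u_L=0$, the admissible exponents are the $q\in(0,1]$ with $q<\gamma$.

Assume \eqref{eq:coil}. By Jensen's inequality we may decrease $q$, so we can suppose $\int|r|^qdf_0<\infty$. By \eqref{eq:coupling}, condition \eqref{eq:coil} holds for $D^N$ uniformly in $N_0\le N\le\infty$. Submultiplicativity and the Markov property give $\kappa>0$ such that
\begin{equation}\label{eq:decay}
\E|D^N_{s,t}|^q\le Ce^{-\kappa(t-s)} .
\end{equation}
Write $R_t=D_{0,t}r+\sum_jD_{t_{j+1},t}G_j$, where $t_j=\min(j,t)$ and $G_j$ is the elongation at time $t_{j+1}$ started from $0$ at time $t_j$. Since $q\le1$, \eqref{eq:decay} gives the first of the bounds
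\begin{equation}\label{eq:mixing}
\E|R_t|^q\le C\br r^q,\qquad|P^N_{s,t}\phi(x,r)-P^N_{s,t}\phi(x,0)|\le C\|\phi\|_1e^{-\kappa(t-s)}|r|^q .
\end{equation}
For the second, note that the two elongations differ by $D_{s,t}r$, and that bounded Lipschitz functions are $q$-H\"older.

Let $\rho_0\equiv1$. Then $\of^N_s$ has uniform concentration for all $s$. By \eqref{eq:mixing}, for $L\le t$ and $N_0\le N\le\infty$,
\[
\Big|\br{\of^N_t,\phi}-\int P^N_{t-L,t}\phi(x,0)\,dx\Big|\le C\|\phi\|_1e^{-\kappa L}.
\]
With \eqref{eq:semigroups} this gives $\|\of^N_t-\of_t\|_*\le C(e^{-\kappa L}+e^{CL}/N)$. For $t<L$ the same bound follows from \eqref{eq:meanfinite}. Taking $L$ to be a small multiple of $\log N$ proves the third estimate in \eqref{eq:goal}.

\subsection{Long times for $u_L=0$ and all parameters}\label{sec:zero}
If $u_L=0$, the two equations in \eqref{eq:SDE} decouple. Let
\[
\cG^N=\sigma^2\Delta_r+\tfrac12A_N:\nabla_r^2-\beta^{-1}r\cdot\nabla_r
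\]
be the generator of $R$, and $Q^N_t$ its semigroup. We omit the index when $N=\infty$.

\begin{lemma}\label{lem:Q}
Let $q\in(0,1]$, with $q<\gamma$ if $\gamma>0$. For $\psi=e^{il\cdot z}$, $l\in\Z^2$, there is a constant $\overline\psi$ such that, for all $t\ge0$ and $N\ge N_0$,
\[
|Q_t\psi(r)-\overline\psi|\le\frac{C\br l\br r^q}{\sqrt{1+t}},\qquad|Q^N_t\psi(r)-Q_t\psi(r)|\le\frac{C\br l^2\br r^q}N .
\]
\end{lemma}

\begin{proof}
Put $H_t(r)=\br r^2|\nabla^2Q_t\psi(r)|$. We have $\nabla^2Q_t\psi=\E[D_{0,t}^\top\nabla^2\psi(R_t)D_{0,t}]$, so Lemma \ref{lem:coupling} gives $H_t\le Ce^{Ct}\br l^2$. Duhamel's formula and \eqref{eq:AN} give
\begin{equation}\label{eq:Duhamel}
|Q^N_t\psi-Q_t\psi|\le CN^{-4/3}\int_0^tQ^N_{t-s}H_s\,ds .
\end{equation}
For $t\ge2$ we estimate $H_t$ by parabolic regularity. After the change of variable $r'=\br r y$, the operator $\cG$ is elliptic with smooth coefficients on $\{|y-z|<\frac12\}$, uniformly in $r$. The interior Schauder estimate \cite[Ch.~8]{Krylov} gives
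\begin{equation}\label{eq:Schauder}
H_t(r)\le C\osc\big\{Q_s\psi(r'):\ t-1\le s\le t,\ |r'-r|\le\br r/2\big\}.
\end{equation}

\emph{The case $\gamma>0$.} The measure $\nu$ is invariant, by the uniqueness in Theorem \ref{thm:wp}, and it has a finite moment of order $q$. Let $\overline\psi=\br{\nu,\psi}$. By \eqref{eq:mixing}, $|Q_t\psi-\overline\psi|\le C\br le^{-\kappa t}\br r^q$. So $H_t\le C\br l^2e^{-\kappa t}\br r^q$. Insert this in \eqref{eq:Duhamel} and use the moment bound in \eqref{eq:mixing}.

\emph{The case $\gamma\le0$.} Write $\psi=\psi^{\rm rad}+\psi^\circ$, where $\psi^{\rm rad}$ is the angular average. By \eqref{eq:polar}, $\cG$ is the sum of $k_T\partial_\vartheta^2$ and a rotation invariant diffusion generator. The two semigroups commute, so $|Q_t\psi^\circ|\le Ce^{-k_Tt}$.

Let $\overline\psi$ be the limit of $\psi^{\rm rad}$ at infinity, and define $\zeta\ge0$ by $|r|=\sqrt b\sinh\zeta$. Then $|\psi^{\rm rad}-\overline\psi|\le|l|(1-|z|)\le C|l|e^{-2\zeta}$. By \eqref{eq:polar}, for a Brownian motion $B$,
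\[
d\zeta=\frac{k_T}2\big(\coth\zeta-(1+\gamma)\tanh\zeta\big)dt+\sqrt{k_T}\,dB .
\]
The drift is positive. Hence $\zeta_t\ge\sqrt{k_T}(B_t-\min_{s\le t}B_s)$, and this lower bound has the law of $\sqrt{k_T}|B_t|$. It follows that
\begin{equation}\label{eq:half}
\sup_r|Q_t\psi^{\rm rad}-\overline\psi|\le C|l|(1+t)^{-1/2},
\end{equation}
which proves the first claim.

We next show that $H_t\le C\br l^2/(1+t)$. If $\gamma<0$, the drift is bounded below by a positive constant. Then $\E e^{-2\zeta_t}\le e^{-ct}$, and \eqref{eq:Schauder} gives exponential decay.

If $\gamma=0$, the drift is $k_T/\sinh2\zeta$, a decreasing function. Drive two copies $\zeta\ge\zeta'$ by $B$ and $-B$ until they meet (reflection coupling \cite{LR}). Until then their distance is at most $\zeta_0-\zeta_0'+2\sqrt{k_T}B_t$. So they fail to meet before time $t$ with probability at most $C(\zeta_0-\zeta_0')/\sqrt t$. Apply this to $Q_{t/2}(Q_{t/2}\psi^{\rm rad}-\overline\psi)$ and use \eqref{eq:half}. We find that $Q_t\psi^{\rm rad}$ is Lipschitz in $\zeta$ with constant $C|l|/t$.

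Since $|\zeta-\log\br r|\le C$, the variable $\zeta$ has bounded oscillation on the ball in \eqref{eq:Schauder}. Also $\E|\zeta_s-\zeta_0|\le C$ for $s\le1$, by Lemma \ref{lem:coupling}. Writing $Q_s=Q_{s-t+1}Q_{t-1}$, we see that the oscillation in \eqref{eq:Schauder} is at most $C\br l/t$. This is the required bound on $H_t$.

For $t\le N^2$, \eqref{eq:Duhamel} now gives
\[
\sup_r|Q^N_t\psi-Q_t\psi|\le C\br l^2N^{-4/3}\log(1+N^2)\le C\br l^2/N .
\]
By \eqref{eq:half}, at $t=N^2$ both $Q^N_t\psi$ and $Q_t\psi$ are within $C\br l^2/N$ of the constant $\overline\psi$, uniformly in $r$. Both semigroups are Markov, so this remains true for all later times.
\end{proof}

Take $q$ so small that also $\int|r|^qdf_0<\infty$. For $n=(k,l)$ and $\psi=e^{il\cdot z}$ we have
\[
\br{\of^N_t,\phi_n}=e^{-\alpha_N|k|^2t}\int e^{ik\cdot x}\,Q^N_t\psi(r)\,f_0(dx,dr).
\]
Lemma \ref{lem:Q} gives $|\br{\of^N_t-e^{\alpha_Nt\Delta_x}\of_t,\phi_n}|\le C\br n^2/N$ for any $\rho_0$. This is the second estimate in \eqref{eq:goal}. If $\rho_0\equiv1$ and $k\ne0$, then $\int e^{ik\cdot x}\,\overline\psi\,df_0=0$. Using $1-e^{-s}\le\sqrt s$, we obtain
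\[
|\br{e^{\alpha_Nt\Delta_x}\of_t-\of_t,\phi_n}|\le\sqrt{\alpha_Nt}\,|k|\,\frac{C\br l}{\sqrt{1+t}}\le\frac{C\br n^2}N .
\]
For $k=0$ the left-hand side vanishes. This gives the first estimate in \eqref{eq:goal} and completes the proof of Theorem \ref{thm:long}.\qed

\subsection{Proof of Theorem \ref{thm:stat}}\label{sec:stat}

\emph{Step 1: construction.} We use the usual pull-back construction. Let $q$ be as in Section \ref{sec:coil}, and let $f^{N,s}$ be the solution started from $dx\otimes\delta_0$ at time $s$. By \eqref{eq:rep} and \eqref{eq:Sigma}, $f^{N,s}_t$ has uniform concentration. Its conditional law at a point $y$ is centred Gaussian, with covariance
\[
\Sigma_{s,t}(y)=2\sigma^2\int_s^tD_{s',t}D_{s',t}^\top\,ds',
\]
computed along the trajectory which is at $y$ at time $t$. The integrand does not depend on $s$, so $\Sigma_{s,t}(y)$ increases as $s\downarrow-\infty$. By \eqref{eq:mixing},
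\[
\E\int(\operatorname{tr}\Sigma_{s,t})^{q/2}dy\le C\,\E\br{f^{N,s}_t,|r|^q}\le C .
\]
Hence, almost surely, the limit is finite for almost every $y$, and $f^{N,s}_t$ converges in total variation to a probability density $f^{N,\star}_t$.

This density is a fixed function of the increments of $W$ before time $t$, so the process is stationary. Equation \eqref{eq:weak}, between any two times, and the bounds \eqref{eq:hoeffding} pass to the limit by bounded convergence. The mean of $f^{N,\star}_t$ is $dx\otimes\nu_N$. Here $\nu_N$ is invariant for $Q^N$, absolutely continuous, and has a finite moment of order $q$.

If $\rho_0\equiv1$, then \eqref{eq:rep} gives $\|f^N_t-f^{N,0}_t\|_*\le C\int|D_{0,t}r|^qdf_0$. By \eqref{eq:decay}, this has mean at most $Ce^{-\kappa t}$. Conditioning on the past, the same bound holds for $f^{N,s}_t-f^{N,0}_t$, uniformly in $s\le0$. This proves the first estimate of the theorem. The second follows from it and from \eqref{eq:long} by letting $t\to\infty$, since $\of_t\to dx\otimes\nu$ by Lemma \ref{lem:Q}.

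\emph{Step 2: the tail of $\nu_N$.} We compare $\nu_N$ with $\nu$ through a Poisson equation, as in Stein's method. Let now $y=\frac12\log(1+|r|^2/b)$, so that $\nu(y>h)=e^{-\gamma h}$. On functions of $y$,
\[
\cG\psi=e^{\gamma y}\big(e^{-\gamma y}d(y)\psi'\big)',\qquad d(y)=\frac{k_T}2(1-e^{-2y}).
\]
For $h>0$ define $\psi$, up to a constant, by
\[
\psi'(y)=-e^{-\gamma h}\,\frac{e^{\gamma\min(y,h)}-1}{\gamma\,d(y)} .
\]
Then $\cG\psi=\mathbf 1_{y>h}-e^{-\gamma h}$ almost everywhere. The formula and the equation bound $|\psi'|+d\,|\psi''|$ by $Ce^{-\gamma h}e^{\gamma\min(y,h)}$, with $C$ independent of $h$. Since $|r|^2|\nabla y|^2\le Cd(y)$ and $|r|^2|\nabla^2y|\le C$, the same bound holds for $|r|^2|\nabla_r^2\psi|$.

The function $\psi$ belongs to $W^{2,\infty}_{\rm loc}(\R^2)$ and grows logarithmically. Truncation and mollification, with the properties of $\nu_N$ from Step 1, give $\br{\nu_N,\cG^N\psi}=0$. Therefore
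\[
\nu_N(y>h)-e^{-\gamma h}=\br{\nu_N,(\cG-\cG^N)\psi}.
\]
Put $\omega(h)=e^{\gamma h}\nu_N(y>h)$. By \eqref{eq:AN},
\[
|\omega(h)-1|\le\frac CN\br{\nu_N,e^{\gamma\min(y,h)}}=\frac CN\Big(1+\gamma\int_0^h\omega(s)\,ds\Big).
\]
Gr\"onwall's lemma gives $|\omega(h)-1|\le CN^{-1}(1+h)e^{Ch/N}$. So $\omega\to1$ uniformly for $h\le C\log N$.

\emph{Step 3: the tail of $f^{N,\star}_t$.} Let $h_N=\frac12\log(1+\ell_N^2/b)$, so that $e^{\gamma h_N}=o(N^2)$. Fix $\varepsilon\in(0,1)$. Consider the event that, for some integer $j$ with $0\le j\varepsilon\le h_N+\varepsilon$, the ratio $f^{N,\star}_t(y>j\varepsilon)/\nu_N(y>j\varepsilon)$ differs from $1$ by more than $\varepsilon$. By the variance bound in \eqref{eq:hoeffding} and Step 2, for large $N$ its probability is at most
\[
\sum_j\frac{C}{\varepsilon^2N^2\,\nu_N(y>j\varepsilon)}\le C_\varepsilon\frac{e^{\gamma h_N}}{N^2}\longrightarrow0 .
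\]
Outside this event, monotonicity in $h$ and Step 2 give $|e^{\gamma h}f^{N,\star}_t(y>h)-1|\le C\varepsilon$ for all $h\le h_N$, once $N$ is large. Since $\varepsilon$ is arbitrary, the theorem follows.\qed

\end{document}
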